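\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ccd}{\mathrm{cd}}
\newcommand{\vcd}{\mathrm{vcd}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\PD}{\textup{PD}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cotimes}{\mathbin{\widehat\otimes}}

\title{Coherence and subnormal subgroups of pro-$p$ $\PD^3$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that pro-$p$ Poincar\'e duality groups of dimension 3 are coherent, and that their nontrivial finitely generated subgroups have non-positive Euler characteristic. We use this to classify the subnormal subgroups that lie in a finitely generated subgroup of infinite index.

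We also describe normalizers and centralizers. In particular, no such group contains a direct product of two non-abelian free pro-$p$ groups, which answers a question of Castellano and Zalesskii.
\end{abstract}

\maketitle

By a theorem of Scott \cite{Scott}, 3-manifold groups are \emph{coherent}: their finitely generated subgroups are finitely presented. Whether the same is true of discrete Poincar\'e duality groups of dimension 3 ($\PD^3$-groups) is a well-known problem (see \cite{H16,KK}). For this reason the structure theorems for their subnormal and ascendant subgroups, due to Bieri and Hillman \cite{BH91} and Hillman \cite{H06}, assume that the subgroup is of type $\FP_2$.

A similar restriction appears in the pro-$p$ theory. Grunewald, Jaikin-Zapirain, Pinto and Zalesskii \cite{JZ} described the finitely generated \emph{normal} subgroups of pro-$p$ $\PD^3$-groups, and Castellano and Zalesskii \cite{CZ} described the \emph{finitely presented} subnormal ones.

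\smallskip

Here we require only that the subnormal subgroup lie in some finitely generated subgroup of infinite index (see Theorem~\ref{thm:subnormal}):

\begin{thm}
Let $G$ be a pro-$p$ $\PD^3$-group and $N\neq1$ a subnormal subgroup of $G$ contained in a finitely generated subgroup $H$ of infinite index. Then we are in one of the following cases:
\begin{enumerate}
\item $N$ is Demushkin, open in $H$, and normal in an open subgroup $U$ of $G$ with $U/N\cong\Z_p$;
\item $N\cong\Z_p$ and $G$ is polycyclic;
\item $N\cong\Z_p$ is normal in $G$ and $G/N$ is virtually Demushkin;
\item $N$ is free pro-$p$ of infinite rank and $H$ is Demushkin.
\end{enumerate}
\end{thm}

The main theorem of \cite{CZ} is the special case in which $N=H$ is finitely presented. Case (4) does occur, and for finitely generated $N$ it suffices that $N$ be ascendant (Theorem~\ref{thm:ascendant}). For 3-manifold groups the hypothesis $N\leq H$ was studied by Elkalla \cite{E}, and for discrete $\PD^3$-groups by Hillman \cite{H21}, in both cases under further assumptions on $H$.

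\smallskip

The main ingredient is the pro-$p$ counterpart of Scott's coherence theorem (see Theorem~\ref{thm:coherent}):

\begin{thm}
Every finitely generated subgroup $H$ of a pro-$p$ $\PD^3$-group is finitely presented. If $H\neq1$ has infinite index, then $\chi(H)\leq0$; that is, a minimal presentation of $H$ has fewer relations than generators.
\end{thm}

More generally, in a pro-$p$ $\PD^n$-group with $n\geq3$, subgroups of type $\FP_{n-2}$ are of type $\FP_\infty$ (Theorem~\ref{thm:PDn}). For discrete $\PD^3$-groups, the inequality $\chi(H)\leq 0$ follows from the work of Kapovich and Kleiner \cite{KK} when $H$ is one-ended and assumed to be of type $\FP_2$. Their method is coarse geometry, while ours is module-theoretic. If $H$ had too many relations, duality would give a non-inner derivation that vanishes on $H$, takes values in a fixed-point-free module, and is dual to a homology class of $H$. Proposition~\ref{prop:key} shows that there is no such derivation. Two ideas come from $L^2$-theory. The malnormality of the zero set of a derivation is in the spirit of Peterson and Thom \cite{PT}, and dimension functions were used to prove coherence by Jaikin-Zapirain and Linton \cite{JL}.

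\smallskip

Kropholler and Roller \cite{KR} showed that a discrete $\PD^3$-group contains no direct product of two non-abelian free groups. The pro-$p$ case was left open in \cite[Section~3]{CZ}, and Corollary~\ref{cor:FxF} settles it. The list of centralizers in \cite{CZ} can then be shortened and extended to arbitrary subgroups (see Theorem~\ref{thm:centralizers}):

\begin{thm}
Let $G$ be a pro-$p$ $\PD^3$-group which is not virtually abelian, and let $H\neq1$ be a subgroup with $C=C_G(H)\neq1$. Then we are in one of the following cases:
\begin{enumerate}
\item $H\cong\Z_p$ and $C/H$ is virtually Demushkin or virtually free;
\item $H\leq C$ and both are isomorphic to $\Z_p^2$;
\item $H$ is non-abelian, $C\cong\Z_p$, and $HC/C$ is virtually Demushkin or virtually free.
\end{enumerate}
\end{thm}

\subsection*{Notations}
Subgroups and submodules are closed, maps are continuous, and the words generated, presented, cyclic and free have their pro-$p$ meaning. Demushkin groups are infinite, and finite groups count as virtually free. The symbols $\leq_o$ and $\trianglelefteq_o$ indicate open subgroups, and $\Phi(G)$ is the Frattini subgroup. A \emph{$G$-module} is a profinite left $\F_p[[G]]$-module. An unadorned $\cotimes$ is taken over $\F_p$ and carries the diagonal action. Omitted coefficients are $\F_p$. We put $b_i(G)=\dim H^i(G)$, so that $d(G)=b_1(G)$ and $r(G)=b_2(G)$ count the generators and relations of a minimal presentation.

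\section{Preliminaries}

\subsection{Homology of pro-$p$ groups}
General references are \cite{RZ,Serre}. Homology with profinite coefficients commutes with inverse limits in both variables. In particular, for $H\leq G$ we have $H_i(H)=\varprojlim H_i(U)$ and $H^i(H)=\varinjlim H^i(U)$, where $H\leq U\leq_oG$.

Call a $G$-module $M$ \emph{acyclic} if $H_i(G,M)=0$ for all $i\geq1$. Then $M\cotimes M'$ is acyclic for every $G$-module $M'$, because $M'$ is an inverse limit of finite modules with trivial composition factors.

The trivial module of a pro-$p$ group $G$ has a minimal free resolution $P_\bullet$ by right $\F_p[[G]]$-modules, for which $P_i\cotimes_G\F_p=H_i(G)$. Thus $G$ is of type $\FP_m$ if and only if $b_i(G)<\infty$ for $i\leq m$. If $\sum b_i(G)<\infty$, the Euler characteristic $\chi(G)=\sum(-1)^ib_i(G)$ is defined, and
$$\sum(-1)^i\dim H_i(G,A)=\chi(G)\dim A$$
for every finite $G$-module $A$. Hence $\chi(U)=[G:U]\chi(G)$ for $U\leq_oG$, and $\chi(G)=\chi(N)\chi(G/N)$ for $N\trianglelefteq G$ whenever the right-hand side is defined.

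A pro-$p$ group of finite cohomological dimension is torsion-free and has the same dimension as its open subgroups. It is free exactly when this dimension is at most 1.

\begin{proposition}[{\cite[Theorem~1.1]{WZ}}]\label{prop:WZ}
Suppose that $N\trianglelefteq G$ are pro-$p$ groups, $\ccd(G)<\infty$, and $H^{\ccd(N)}(N)$ is finite. Then $\vcd(G/N)=\ccd(G)-\ccd(N)$.
\end{proposition}

\subsection{Pro-$p$ $\PD^n$-groups}
We use the following standard facts (see \cite[I.\S4]{Serre} and \cite[Section~4]{SW}).

\begin{proposition}\label{prop:PD}
Let $G$ be a pro-$p$ $\PD^n$-group.
\begin{enumerate}
\item There are isomorphisms $H^i(G,M)\cong H_{n-i}(G,M)$, natural in the $G$-module $M$. The cup product $H^i(G)\times H^{n-i}(G)\to H^n(G)\cong\F_p$ is a perfect pairing.
\item Open subgroups of $G$ are $\PD^n$-groups. So is every pro-$p$ group of finite cohomological dimension containing $G$ as an open subgroup.
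\item If $H\leq G$ has infinite index, then $\ccd(H)<n$.
\end{enumerate}
\end{proposition}

Here $H^1(G,M)$ is the space $\Der(G,M)$ of derivations modulo the inner ones. For $U\leq_oG$, naturality applied to $\F_p[G/U]\to\F_p$ identifies the map $H_{n-1}(U)\to H_{n-1}(G)$ with the corestriction $H^1(U)\to H^1(G)$.

The $\PD^2$-groups are the Demushkin groups: the infinite finitely generated groups with $r=1$ whose cup product on $H^1$ is non-degenerate.

\begin{proposition}[\cite{JZ}]\label{prop:JZ}
If $N\neq1$ is finitely generated, normal and of infinite index in a pro-$p$ $\PD^3$-group $G$, then either $N\cong\Z_p$ with $G/N$ virtually Demushkin, or $N$ is Demushkin with $G/N$ virtually $\Z_p$.
\end{proposition}

\section{Fixed-point-free modules}

A $G$-module $E$ is \emph{fixed-point-free} if $G$ acts freely on $E\setminus\{0\}$. In this section we construct such modules and prove a vanishing result for their derivations.

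\subsection{The rank of a module}
For a finitely generated module $M$ over a pro-$p$ group $G$, put
$$\rk(M)=\inf_{V\trianglelefteq_oG}\frac{\dim M_V}{[G:V]},$$
where $M_V=H_0(V,M)$. By Nakayama's lemma, $M$ is generated over $\F_p[[V]]$ by $\dim M_V$ elements. So the ratio does not increase as $V$ shrinks, and the infimum is a limit.

\begin{lemma}\label{lem:rank}
If $G$ is torsion-free, every finitely generated $G$-module $M$ has a fixed-point-free quotient $E$ with $\rk(E)=\rk(M)$.
\end{lemma}
\begin{proof}
Consider the submodules $T$ with $\rk(M/T)=\rk(M)$. Let $(T_i)$ be a chain of them and $T$ the closure of its union. For each $V$ the space $M_V$ is finite, so $(M/T)_V=(M/T_i)_V$ for some $i$. Thus $\dim(M/T)_V\geq[G:V]\rk(M)$ for all $V$, and $\rk(M/T)=\rk(M)$. By Zorn's lemma we may choose $T$ maximal. Put $E=M/T$.

Suppose $e\in E$ is fixed by $g\neq1$, and let $E'$ be the submodule generated by $e$. The image of $E'$ in $E_V$ has dimension at most $[G:\langle g\rangle V]$. Since $g$ has infinite order, $[G:\langle g\rangle V]/[G:V]$ tends to $0$. Hence $\rk(E/E')=\rk(E)$, and $e=0$ by maximality.
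\end{proof}

\subsection{Modules decomposed over a $G$-space}
Let $G$ be a pro-$p$ group and $Y=\varprojlim Y_\alpha$ an inverse limit of finite $G$-sets. We say that a $G$-module $M$ is \emph{decomposed over $Y$} if for every $\alpha$ we are given a decomposition $M=\bigoplus_{t\in Y_\alpha}M_t$ into closed subspaces, such that $gM_t=M_{gt}$, and $M_{t'}\subseteq M_t$ whenever $t'$ maps to $t$. The \emph{fibre} at $y=(t_\alpha)\in Y$ is $M_y=\bigcap_\alpha M_{t_\alpha}$. It is a module over the stabilizer $G_y=\bigcap_\alpha G_{t_\alpha}$.

\begin{lemma}\label{lem:fibre}
Let $M$ be decomposed over $Y$, and suppose that $G$ acts freely on the complement of an orbit $Gy_0$. Then $H_i(G_{y_0},M_{y_0})\to H_i(G,M)$ is an isomorphism for all $i\geq1$.
\end{lemma}
\begin{proof}
For each $\alpha$, the module $M$ is the direct sum of the modules induced from the $G_t$-modules $M_t$, where $t$ runs over orbit representatives in $Y_\alpha$. By Shapiro's lemma, $H_i(G_t,M_t)$ maps isomorphically onto a closed subspace $W_t$ of $H_i(G,M)$, and $\sum_{t\in Y_\alpha}W_t=H_i(G,M)$. Moreover $W_{gt}=W_t$, and $W_{t'}\subseteq W_t$ if $t'$ maps to $t$. Passing to the limit, $H_i(G_y,M_y)$ maps isomorphically onto $W_y=\bigcap W_{t_\alpha}$ for every $y=(t_\alpha)$. So $W_y=W_{y_0}$ for $y\in Gy_0$, and $W_y=0$ for all other $y$.

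Suppose $W_{y_0}\neq H_i(G,M)$, and choose a functional $\lambda\neq0$ on $H_i(G,M)$ vanishing on $W_{y_0}$. The sets $\{t\in Y_\alpha\mid\lambda(W_t)\neq0\}$ form an inverse system of non-empty finite sets. Let $y=(t_\alpha)$ be a point of its limit. The compact sets $W_{t_\alpha}\cap\lambda^{-1}(1)$ have a common point, so $\lambda(W_y)\neq0$, a contradiction.
\end{proof}

A $G$-module $B$ is in particular an elementary abelian pro-$p$ group, and $G$ acts on its completed group algebra $\F_p[[B]]$ by ring automorphisms. We write $[b]$ for the group element of $\F_p[[B]]$ given by $b\in B$, and $I(B)$ for the augmentation ideal. Its closed powers $I(B)^j$ have zero intersection. Put
$$S^j(B)=I(B)^j/I(B)^{j+1}.$$
The map $b\mapsto[b]-1$ identifies $B$ with $S^1(B)$. The functors $S^j$ commute with inverse limits. Since $\F_p[[B_1\oplus B_2]]=\F_p[[B_1]]\cotimes\F_p[[B_2]]$, multiplication gives a natural decomposition
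\begin{equation}\label{eq:sum}
S^j(B_1\oplus B_2)=\bigoplus_{a=0}^jS^a(B_1)\cotimes S^{j-a}(B_2).
\end{equation}

\begin{corollary}\label{cor:acyclic}
If $E$ is a fixed-point-free $G$-module, then $I(E)$ is acyclic.
\end{corollary}
\begin{proof}
The cosets of the open submodules of $E$ decompose $\F_p[[E]]$ over $Y=E$, with fibre $\F_p$ at $0$. By Lemma~\ref{lem:fibre}, the inclusion of $\F_p$ in $\F_p[[E]]=\F_p\oplus I(E)$ induces an isomorphism on homology in positive degrees.
\end{proof}

Recall that $L\leq G$ is \emph{malnormal} if $L\cap gLg^{-1}=1$ for all $g\notin L$.

\begin{lemma}\label{lem:malnormal}
Let $L$ be a malnormal subgroup of a torsion-free pro-$p$ group $G$, and $E$ a $G$-module. Put $B=\F_p[[G/L]]\cotimes E$, and let $E_0=x_0\otimes E$, where $x_0\in G/L$ is the trivial coset. Then for all $i,j\geq1$ the maps
$$H_i(L,S^j(E_0))\longrightarrow H_i(L,S^j(B))\longrightarrow H_i(G,S^j(B))$$
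are isomorphisms.
\end{lemma}
\begin{proof}
For $L\leq U\leq_oG$ we have $B=\bigoplus_{t\in G/U}B_t$, where $B_{gU}=\F_p[[gU/L]]\cotimes E$. Let $Y_U$ be the set of unordered $j$-tuples in $G/U$, with repetitions allowed, and write $\mu(t)$ for the multiplicity of $t$ in $\mu\in Y_U$. By \eqref{eq:sum},
$$S^j(B)=\bigoplus_{\mu\in Y_U}\ \widehat{\bigotimes_{t\in G/U}}\,S^{\mu(t)}(B_t).$$
These decompositions are compatible with the action of $G$ and with shrinking $U$. So $S^j(B)$ is decomposed over $Y=\varprojlim Y_U$, the space of unordered $j$-tuples in $G/L$. The point $y_0=(x_0,\dots,x_0)$ has stabilizer $L$ and fibre $\bigcap_US^j(B_U)=S^j(E_0)$.

A tuple $y\notin Gy_0$ has two distinct entries. By malnormality, $G_y$ acts faithfully on the finite set of entries of $y$. Hence $G_y$ is finite, and so trivial. Thus $G$ acts freely on $Y\setminus Gy_0$ and, by malnormality again, $L$ acts freely on $Y\setminus\{y_0\}$. Lemma~\ref{lem:fibre}, applied to $L$ and to $G$, shows that the first map and the composite are isomorphisms.
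\end{proof}

\subsection{Derivations}
The next result is the heart of the paper.

\begin{proposition}\label{prop:key}
Let $G$ be a pro-$p$ $\PD^n$-group with $n\geq3$, let $H\leq G$, and let $E$ be a fixed-point-free $G$-module. Suppose that $u\in\Der(G,E)$ vanishes on $H$, and that the Poincar\'e dual of its class lies in the image of $H_{n-1}(H,E)\to H_{n-1}(G,E)$. Then $u$ is inner.
\end{proposition}
\begin{proof}
The set $L=u^{-1}(0)$ is the stabilizer of $0$ for the affine action $e\mapsto ge+u(g)$ of $G$ on $E$. So it is a subgroup containing $H$. An element fixing two distinct points under this action fixes their difference under the linear action, and is therefore trivial. Hence $L$ is malnormal.

Let $B$ and $E_0$ be as in Lemma~\ref{lem:malnormal}. Let $\sigma\colon B\to E$ be induced by the augmentation of $\F_p[[G/L]]$, and put $B'=\ker\sigma$. Then $B=E_0\oplus B'$ as $L$-modules. Shapiro's lemma identifies $H_{n-1}(L,E)\to H_{n-1}(G,E)$ with the map $H_{n-1}(G,B)\to H_{n-1}(G,E)$ induced by $\sigma$. By the hypothesis and the naturality of duality, the class of $u$ comes from $H^1(G,B)$. As $\sigma$ is onto, inner derivations lift, so there is $w\in\Der(G,B)$ with $\sigma w=u$. Note that $w(L)\subseteq B'$. It suffices to show that $w$ is inner.

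Define a new action of $G$ on $R=\F_p[[B]]$ by
$$g*x=[w(g)]\cdot g(x).$$
From now on $R$ and its ideals carry this action. The ideal $I=I(B)$ and its powers are $G$-submodules, and the action induced on $I^j/I^{j+1}=S^j(B)$ is the original one.

Let $J$ be the kernel of the retraction $R\to\F_p[[B']]$ with $E_0\mapsto 1$. Because $w(L)\subseteq B'$, we have an equality of $L$-modules
$$J=I(E_0)\cotimes\F_p[[B']],$$
in which only the action on the second factor is twisted by $w$. The $L$-module $E_0\cong E$ is fixed-point-free. So $J$ is acyclic over $L$ by Corollary~\ref{cor:acyclic}.

\medskip
{\bf Claim.} The map $H_{n-1}(L,J)\to H_{n-1}(G,I)$ is onto.

\medskip
Put $J_j=J\cap I^j$ and $T_j=J_j/J_{j+1}$ for $j\geq1$. Then $J_1=J$, and by \eqref{eq:sum}
$$T_j=\ker\bigl(S^j(B)\to S^j(B')\bigr)=\bigoplus_{a=1}^jS^a(E_0)\cotimes S^{j-a}(B').$$
Thus both inclusions $S^j(E_0)\subseteq T_j\subseteq S^j(B)$ split over $L$. By Lemma~\ref{lem:malnormal}, the map $H_i(L,T_j)\to H_i(G,S^j(B))$ is an isomorphism for $i\geq1$. This applies to $i=n-1$ and $i=n-2$, since $n\geq3$. Now compare the long exact sequences in $L$-homology and $G$-homology of the two rows of
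$$\begin{array}{ccccccccc}
0&\to&T_j&\to&J/J_{j+1}&\to&J/J_j&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&S^j(B)&\to&I/I^{j+1}&\to&I/I^j&\to&0.
\end{array}$$
By the four lemma and induction on $j$, the map $H_{n-1}(L,J/J_j)\to H_{n-1}(G,I/I^j)$ is onto for every $j$. An inverse limit of surjections of profinite groups is surjective, and the claim follows.

\medskip
Consequently $H^1(G,I)\cong H_{n-1}(G,I)=0$. In particular, the derivation $G\to I$ given by $g\mapsto g*1-1=[w(g)]-1$ is inner. Its reduction modulo $I^2$ is $w$, so $w$ is inner.
\end{proof}

\section{Coherence of pro-$p$ $\PD^3$-groups}

\begin{theorem}\label{thm:PDn}
Let $G$ be a pro-$p$ $\PD^n$-group with $n\geq3$, and $H$ a finitely generated subgroup with $b_{n-2}(H)<\infty$. Then
$$b_{n-1}(H)\leq b_{n-2}(H)+d(H).$$
In particular, every subgroup of $G$ of type $\FP_{n-2}$ is of type $\FP_\infty$.
\end{theorem}
\begin{proof}
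Put $b=b_{n-2}(H)$ and $d=d(H)$, and let $h_1,\dots,h_d$ generate $H$. Let $P_\bullet$ be the minimal resolution of $\F_p$ by right $\F_p[[H]]$-modules. For an integer $m\leq b_{n-1}(H)$, choose $c_1,\dots,c_m\in P_{n-1}$ whose images $\bar c_i\in H_{n-1}(H)$ are linearly independent. They remain independent in $H_{n-1}(U)$ for some open $U\geq H$. Replacing $G$ by $U$, we may assume that they are independent in $H_{n-1}(G)$.

Let $f_1,\dots,f_b$ be a basis of $P_{n-2}$, and write $\partial c_i=\sum_jf_ja_{ji}$ with $a_{ji}\in\F_p[[H]]$. Let $D$ be the $G$-module with generators $e_1,\dots,e_m$ and relations
$$\sum_{i=1}^ma_{ji}e_i=0\qquad(j=1,\dots,b).$$
Then $\sum c_i\otimes e_i\in P_{n-1}\cotimes_HD$ is a cycle. Let $z\in H_{n-1}(G,D)$ be the image of its class, and let $u\in\Der(G,D)$ represent the Poincar\'e dual of $z$. Let $M$ be the quotient of $D$ by the submodule generated by $u(h_1),\dots,u(h_d)$. We claim that
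\begin{equation}\label{eq:rank}
\rk(M)=0.
\end{equation}

By Lemma~\ref{lem:rank}, $M$ has a fixed-point-free quotient $E$ of the same rank. The derivation $G\to E$ induced by $u$ vanishes on $H$. Its class is dual to the image of $z$ in $H_{n-1}(G,E)$, which comes from $H_{n-1}(H,E)$. By Proposition~\ref{prop:key}, this image is zero.

If $E\neq0$, there is a surjection of $G$-modules $E\to\F_p$. The composite $\varphi\colon D\to E\to\F_p$ then satisfies
$$0=\varphi_*(z)=\sum_i\varphi(e_i)\bar c_i\quad\text{in }H_{n-1}(G).$$
So $\varphi(e_i)=0$ for all $i$, contradicting the surjectivity of $\varphi$. Hence $E=0$, which proves \eqref{eq:rank}.

The module $M$ has $m$ generators and $b+d$ relations, so $\rk(M)\geq m-b-d$. Therefore $m\leq b+d$. The last assertion follows from Proposition~\ref{prop:PD}(2) and~(3).
\end{proof}

\begin{theorem}\label{thm:coherent}
Every finitely generated subgroup $H$ of a pro-$p$ $\PD^3$-group $G$ is finitely presented. If $H\neq1$ has infinite index, then $\chi(H)\leq0$, that is, $r(H)\leq d(H)-1$.
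\end{theorem}
\begin{proof}
Theorem~\ref{thm:PDn} gives $r(H)\leq2d(H)$, so $H$ is finitely presented.

Suppose that $H$ has infinite index, so that $P_3=0$. Carry out the construction above with $m=r(H)$. Then $c_1,\dots,c_m$ is a basis of $P_2$. For $V\trianglelefteq_oG$, put $A=\F_p[G/V]$ and $\beta_i=\dim H_i(H,A)$. We have
$$\Hom_G(D,A)=\Bigl\{(x_i)\in A^m\Bigm|\sum_ia_{ji}x_i=0\text{ for all }j\Bigr\}=H_2(H,A).$$
Since $A$ is self-dual, $\dim H^i(H,A)=\beta_i$, and so $\dim\Der(H,A)=\beta_1-\beta_0+[G:V]$. The kernel of
$$\Hom_G(D,A)\to\Der(H,A),\qquad\varphi\mapsto\varphi\circ u|_H,$$
is $\Hom_G(M,A)\cong\Hom(M_V,\F_p)$. Hence
$$\dim M_V\geq\beta_2-\beta_1+\beta_0-[G:V]=(\chi(H)-1)[G:V].$$
By \eqref{eq:rank}, $\chi(H)\leq1$. If $H\neq1$, the same bound applies to a subgroup of index $p$ in $H$. Thus $p\chi(H)\leq1$, and the integer $\chi(H)$ is at most $0$.
\end{proof}

\begin{corollary}\label{cor:FxF}
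A pro-$p$ $\PD^3$-group contains no direct product of two non-abelian free pro-$p$ groups.
\end{corollary}
\begin{proof}
If $F$ is free of rank 2, then $\ccd(F\times F)=2$ and $\chi(F\times F)=1$.
\end{proof}

\begin{remark}
The bound $\chi(H)\leq0$ is attained by $\Z_p^2\leq\Z_p^3$. Coherence fails in every dimension $n\geq4$. Indeed, if $\Sigma$ is the pro-$p$ completion of the surface group of genus 2, then the $\PD^n$-group $\Sigma\times\Sigma\times\Z_p^{n-4}$ contains $F(a,b)\times F(c,d)$. The kernel of the map from this product to $\Z_p$ sending all four generators to $1$ is generated by $ac^{-1}$, $a^{-1}b$ and $c^{-1}d$. It contains $\Z_p^2$, so it is not finitely presented by Proposition~\ref{prop:WZ}.
\end{remark}

\section{Normalizers and centralizers in pro-$p$ $\PD^3$-groups}

\begin{theorem}\label{thm:normalizers}
Let $G$ be a pro-$p$ $\PD^3$-group and $H\neq1$ a finitely generated subgroup such that $Q=N_G(H)/H$ is infinite. Then we are in one of the following cases:
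\begin{enumerate}
\item $H$ is Demushkin, $N_G(H)$ is open, and $Q$ is virtually $\Z_p$;
\item $H$ is non-abelian free, $N_G(H)$ has infinite index, and $Q$ is virtually $\Z_p$;
\item $H\cong\Z_p$ and $Q$ is virtually Demushkin or virtually free.
\end{enumerate}
\end{theorem}
\begin{proof}
If $N_G(H)$ is open, apply Proposition~\ref{prop:JZ}. Otherwise $\ccd(N_G(H))\leq2$. By Theorem~\ref{thm:coherent}, Proposition~\ref{prop:WZ} applies and gives $1\leq\vcd(Q)\leq2-\ccd(H)$. So $H$ is free and $Q$ is virtually free. Suppose that $H$ is non-abelian and $Q$ is not virtually $\Z_p$. Then $Q$ contains a free group of rank 2. Its preimage is finitely generated, has infinite index in $G$, and has Euler characteristic $d(H)-1>0$. This contradicts Theorem~\ref{thm:coherent}.
\end{proof}

\begin{theorem}\label{thm:centralizers}
Let $G$ be a pro-$p$ $\PD^3$-group which is not virtually abelian, and let $H\neq1$ be a subgroup with $C=C_G(H)\neq1$. Then we are in one of the following cases:
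\begin{enumerate}
\item $H\cong\Z_p$ and $C/H$ is virtually Demushkin or virtually free;
\item $H\leq C$ and both are isomorphic to $\Z_p^2$;
\item $H$ is non-abelian, $C\cong\Z_p$, and $HC/C$ is virtually Demushkin or virtually free.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\Z_p\cong Z\trianglelefteq K\leq G$, then $K/Z$ is virtually Demushkin or virtually free, by Propositions~\ref{prop:JZ} and~\ref{prop:WZ}. So (1) holds if $H$ is cyclic. If $C$ is cyclic and $H$ is not, then $H\not\leq C$ and (3) holds.

Suppose that neither is cyclic, and take any finitely generated non-cyclic subgroups $A\leq H$ and $B\leq C$. By Theorem~\ref{thm:normalizers}, the group $B/(A\cap B)\cong AB/A$ is virtually cyclic. As $A\cap B$ is central in $AB$, the group $B$ is virtually abelian. By symmetry so is $A$, and hence so is $AB$. Therefore $AB$ has infinite index in $G$, and $\ccd(AB)\leq2$.

Being non-cyclic and virtually abelian, $A$ and $B$ are not free. So $A$, $B$ and $AB$ are all virtually $\Z_p^2$, and $A\cap B$ is open in $AB$. By Schur's theorem the commutator subgroup of $AB$ is finite, hence trivial. Since $A$ and $B$ were arbitrary, $HC$ is abelian. Thus $H\leq C$, and $C$ is torsion-free abelian with $\ccd(C)\leq2$. This gives (2).
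\end{proof}

\section{Subnormal subgroups of pro-$p$ $\PD^3$-groups}

A subgroup $H\leq G$ is \emph{ascendant} if there is a chain $(J_\alpha)_{\alpha\leq\gamma}$, indexed by ordinals, with $J_0=H$, $J_\gamma=G$ and $J_\alpha\trianglelefteq J_{\alpha+1}$, in which each term at a limit ordinal is the closure of the union of the earlier terms. The subgroup is subnormal if $\gamma$ can be taken finite.

\begin{lemma}\label{lem:bounded}
Let $H\neq1$ be a finitely generated subgroup of a pro-$p$ $\PD^3$-group $G$. Then the indices $[K:H]$, for $H\leq_oK\leq G$, are bounded.
\end{lemma}
\begin{proof}
Let $c=\ccd(H)$. By Theorem~\ref{thm:PDn}, $H^c(H)$ is finite, so $H^c(U)\to H^c(H)$ is onto for some open $U\geq H$. Given $K$, put $K'=K\cap U$. The restriction $H^c(K')\to H^c(H)$ is onto. So is the corestriction in the other direction, because $\ccd(K')=c$. Hence multiplication by $[K':H]$ is surjective on $H^c(K')\neq0$. This forces $K'=H$, and so $[K:H]\leq[G:U]$.
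\end{proof}

We first treat finitely generated subgroups. The division into cases follows \cite{BH91,CZ}.

\begin{theorem}\label{thm:ascendant}
Let $H\neq1$ be a finitely generated ascendant subgroup of infinite index in a pro-$p$ $\PD^3$-group $G$. Then we are in one of the following cases:
\begin{enumerate}
\item $H$ is Demushkin and $H\trianglelefteq U\leq_oG$ for some $U$ with $U/H\cong\Z_p$;
\item $H\cong\Z_p$ and $G$ is polycyclic;
\item $H\cong\Z_p$ is normal in $G$ and $G/H$ is virtually Demushkin.
\end{enumerate}
\end{theorem}
\begin{proof}
Fix a chain as above, and let $\alpha$ be the first ordinal with $[J_\alpha:H]=\infty$. By Lemma~\ref{lem:bounded}, $\alpha$ is a successor. The group $J=J_{\alpha-1}$ contains $H$ as an open subgroup, and Theorem~\ref{thm:normalizers} applies to it.
\begin{description}[style=unboxed,leftmargin=0cm]
\item[Case 1] Suppose $\ccd(H)=2$. Then $J$ is Demushkin, $N_G(J)$ is open, and $N_G(J)/J$ is virtually $\Z_p$. So $H$ is Demushkin. Since $J$ has only finitely many subgroups of index $[J:H]$, the group $W=N_G(J)\cap N_G(H)$ is open. The quotient $W/H$ has a finite normal subgroup modulo which it is virtually $\Z_p$. Hence it has an open subgroup $U/H\cong\Z_p$, and (1) holds.

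\item[Case 2] Suppose $H$ is non-abelian free. Then so is $J$, the quotient $J_\alpha/J$ is virtually $\Z_p$, and $J_\alpha$ has infinite index in $G$. Thus $J_\alpha$ is finitely generated and ascendant, with $\ccd(J_\alpha)=2$ and $\chi(J_\alpha)=0$. By Case 1 it is Demushkin. Its open subgroups are Demushkin with $\chi=0$, hence 2-generated, and therefore all its subgroups are 2-generated. This is impossible, since $J$ has subgroups of arbitrarily large rank.

\item[Case 3] Suppose $H\cong\Z_p$. If $H\trianglelefteq G$, then (3) holds by Proposition~\ref{prop:JZ}. Otherwise, let $\beta$ be the first ordinal such that $H$ is not normal in $J_\beta$. It is a successor because $N_G(H)$ is closed. Choose $g\in J_\beta$ with $H^g\neq H$. Both $H$ and $H^g$ are normal in $J_{\beta-1}$.

If $H\cap H^g\neq1$, then $H$ is open in $HH^g$, which is therefore cyclic. So one of $H$, $H^g$ contains the other. Their images in each finite quotient of $G$ have the same order, and thus $H=H^g$, a contradiction. Hence $HH^g\cong\Z_p^2$. This subgroup is normal in $J_{\beta-1}$, so it is ascendant. By Case 1, $G$ has an open subgroup $\Z_p^2\rtimes\Z_p$. As $G$ is pro-$p$, it is polycyclic, and (2) holds.\qedhere
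\end{description}
\end{proof}

For infinitely generated subnormal subgroups we count cup products. A related count, for finitely generated normal subgroups, appears in \cite[Section~2.2]{JZ}.

\begin{lemma}\label{lem:cup}
Let $H$ be a finitely generated subgroup of infinite index in a pro-$p$ $\PD^3$-group $G$. Suppose that $C\trianglelefteq H$ satisfies
\begin{equation}\label{eq:comm}
[V,C]\leq\Phi(V)(V\cap H)\quad\text{for all }V\trianglelefteq_oG.
\end{equation}
Let $K\leq_oH$, and let $e(K)$ be the dimension of the image of $C\cap K$ in $K/\Phi(K)$. Then:
\begin{enumerate}
\item for all sufficiently small $V\trianglelefteq_oG$, the number $k=d(KV)-d(K)$ is positive and satisfies $(e(K)-1)k\leq1-\chi(K)$;
\item if $K$ is free, then $e(K)\leq1$;
\item if $2(e(K)-1)>1-\chi(K)$, then $r(K)\leq1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume $H\neq1$. By Theorem~\ref{thm:coherent}, $H^2(K)$ is finite and $\chi(K)\leq0$. Take $V$ so small that $V\cap H\leq\Phi(K)$ and that $H^2(U)\to H^2(K)$ is onto, where $U=KV$. Let $A$ and $A'$ be the spaces of characters in $H^1(U)$ vanishing on $V$ and on $K$, respectively. Restriction maps $A$ isomorphically onto $H^1(K)$. So $H^1(U)=A\oplus A'$ and $k=\dim A'$, which is positive because $K\neq U$.

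Write $e=e(K)$, and choose $x_1,\dots,x_e\in C\cap K$ and $a_1,\dots,a_e\in A$ with $a_i(x_j)=\delta_{ij}$. We claim that
$$\kappa\colon(A')^e\to H^2(U),\qquad(\varphi_i)\mapsto\sum_i\varphi_i\cup a_i,$$
is injective. If $(\varphi_i)\in\ker\kappa$, there is a function $\psi\colon U\to\F_p$ with
$$\psi(gh)=\psi(g)+\psi(h)+\sum_i\varphi_i(g)a_i(h).$$
Its restrictions to $V$ and to $K$ are homomorphisms. So $\psi$ vanishes on $\Phi(V)$ and on $V\cap H\leq\Phi(K)$. By \eqref{eq:comm}, $\psi(x_j^{-1}vx_j)=\psi(v)$ for all $v\in V$. Evaluating $\psi$ on both sides of $v\cdot x_j=x_j\cdot(x_j^{-1}vx_j)$ now gives $\varphi_j(v)=0$. Hence $\varphi_j\in A\cap A'=0$, which proves the claim.

(1) By duality, $\dim H^2(U)=d(U)=d(K)+k$. The image of $\kappa$ lies in the kernel of the surjection $H^2(U)\to H^2(K)$. So $ek\leq d(K)+k-r(K)=k+1-\chi(K)$.

(2) Here $\varinjlim H^2(KV)=H^2(K)=0$, and the spaces $A$ for different $V$ correspond under restriction. So $A\cup A=0$ once $V$ is small enough. The image of $\kappa$ is then orthogonal to $A$ under the perfect pairing $H^2(U)\times H^1(U)\to\F_p$. Thus $ek\leq k$.

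(3) By (1), $k=1$ for all small $V$. Take $V'\leq V$, open and normal in $G$, with $U'=KV'\neq U$. The image of the restriction $H^1(U)\to H^1(U')$ has dimension at least $d(K)=d(U')-1$, and corestriction kills it because $p$ divides $[U:U']$. So the corestriction has rank at most 1, and by duality so does $H_2(U')\to H_2(U)$. The injection $H_2(K)\to H_2(U)$ factors through this map.
\end{proof}

\begin{theorem}\label{thm:subnormal}
Let $G$ be a pro-$p$ $\PD^3$-group and $N\neq1$ a subnormal subgroup of $G$ contained in a finitely generated subgroup $H$ of infinite index. Then we are in one of the following cases:
\begin{enumerate}
\item $N$ is Demushkin, open in $H$, and normal in an open subgroup $U$ of $G$ with $U/N\cong\Z_p$;
\item $N\cong\Z_p$ and $G$ is polycyclic;
\item $N\cong\Z_p$ is normal in $G$ and $G/N$ is virtually Demushkin;
\item $N$ is free pro-$p$ of infinite rank and $H$ is Demushkin.
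\end{enumerate}
\end{theorem}
\begin{proof}
If $N$ is finitely generated, apply Theorem~\ref{thm:ascendant}. In its first case $(H\cap U)/N$ has infinite index in $\Z_p$, so $N=H\cap U$ is open in $H$.

Assume that $N$ is not finitely generated. Then it has infinite index in $H$. By Proposition~\ref{prop:PD}(3), it suffices to show that $H$ is Demushkin.

Let $q$ be a power of $p$ which is at least the length of a subnormal chain from $N$ to $G$. Let $C$ be the normal closure in $H$ of $\{x^q\mid x\in N\}$. For $x\in N$ and $v\in V\trianglelefteq_oG$, the commutator $[v,x,\dots,x]$ with $q$ entries $x$ lies in $V\cap N$. So $x^q-1=(x-1)^q$ annihilates the $H$-module $V/\Phi(V)(V\cap H)$. Hence $C$ satisfies \eqref{eq:comm}, and we use the notation of Lemma~\ref{lem:cup}.

\begin{description}[style=unboxed,leftmargin=0cm]
\item[Step 1] We show that $\ccd(H)=2$ and $\chi(H)<0$. The group $N/(N\cap C)$ has exponent dividing $q$. If $N\cap C$ were finitely generated, this quotient would have finite virtual cohomological dimension, by Theorem~\ref{thm:coherent} and Proposition~\ref{prop:WZ}. It would then be finite, and $N$ would be finitely generated. So $H_1(N\cap C)$ is infinite. It is the inverse limit of the spaces $H_1(K)$ for $N\cap C\leq K\leq_oH$, and therefore $e(K)\geq3$ for some such $K$. By Lemma~\ref{lem:cup}(1) and (2), $\chi(K)<0$ and $K$ is not free. The same then holds for $H$.

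\item[Step 2] We find $K_0\leq_oH$ such that $r(K)=1$ for all $K\leq_oK_0$. As $C$ is infinite, we can choose $K_0$ with $[C:C\cap K_0]\geq2d(H)$. For $K\leq_oK_0$, Schreier's inequality and Step 1 give
$$d(KC/C)\leq d(H)[H:KC]\leq\tfrac12[H:K]\leq-\tfrac12\chi(K).$$
Moreover $r(K)\geq1$, so $d(K)=1+r(K)-\chi(K)\geq2-\chi(K)$. Thus
$$e(K)=d(K)-d(KC/C)\geq2-\tfrac12\chi(K),$$
and $r(K)=1$ by Lemma~\ref{lem:cup}(3).

\item[Step 3] We show that $K_0$ is Demushkin. Let $0\neq a\in H^1(K_0)$ have kernel $K$, and let $0\to\F_p\to M\to\F_p\to0$ be the extension of $K_0$-modules with class $a$. The module $M$ is a quotient of $\F_p[K_0/K]$, and $H^2(K_0,-)$ is right exact. So $\dim H^2(K_0,M)\leq r(K)=1$. The exact sequence
$$H^1(K_0)\xrightarrow{\ a\cup\ }H^2(K_0)\to H^2(K_0,M)\to H^2(K_0)\to0$$
now shows that $a\cup H^1(K_0)\neq0$. So the cup product is non-degenerate.
\end{description}
By Proposition~\ref{prop:PD}(2), $H$ is Demushkin as well, and (4) holds.
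\end{proof}

\begin{remark}
In case (4), $H$ need not have an open subgroup with open normalizer. Let $H$ be the pro-$p$ completion of the surface group of genus 2, and let $\theta\colon H\to\Z_p^\times$ have infinite image. Then $G=\Z_p\rtimes_\theta H$ is an extension of a $\PD^1$-group and a $\PD^2$-group, hence a $\PD^3$-group. The non-abelian free group $N=\ker\theta$ is normal in $G$ and lies in $H$, so we are in case (4). The normalizer of any open subgroup of $H$ meets the factor $\Z_p$ trivially.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BH91} R.~Bieri and J.~A.~Hillman, \emph{Subnormal subgroups in 3-dimensional Poincar\'e duality groups}, Math. Z. \textbf{206} (1991), 67--69.

\bibitem{CZ} I.~Castellano and P.~Zalesskii, \emph{Subgroups of pro-$p$ $\PD^3$-groups}, arXiv:2005.00423.

\bibitem{E} H.~S.~Elkalla, \emph{Subnormal subgroups in 3-manifold groups}, J. London Math. Soc. (2) \textbf{30} (1984), 342--360.

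\bibitem{JZ} F.~Grunewald, A.~Jaikin-Zapirain, A.~G.~S.~Pinto and P.~A.~Zalesskii, \emph{Normal subgroups of profinite groups of non-negative deficiency}, J. Pure Appl. Algebra \textbf{218} (2014), 804--828; arXiv:0810.2027.

\bibitem{H06} J.~A.~Hillman, \emph{Centralizers and normalizers of subgroups of $PD_3$-groups and open $PD_3$-groups}, J. Pure Appl. Algebra \textbf{204} (2006), 244--257.

\bibitem{H16} J.~A.~Hillman, \emph{Some questions on subgroups of 3-dimensional Poincar\'e duality groups}, arXiv:1608.01407.

\bibitem{H21} J.~A.~Hillman, \emph{Subnormality in $PD_3$-groups and $L^2$-Betti numbers}, arXiv:2106.15750.

\bibitem{JL} A.~Jaikin-Zapirain and M.~Linton, \emph{On the coherence of one-relator groups and their group algebras}, Ann. of Math. (2) \textbf{201} (2025).

\bibitem{KK} M.~Kapovich and B.~Kleiner, \emph{Coarse Alexander duality and duality groups}, J. Differential Geom. \textbf{69} (2005), 279--352.

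\bibitem{KR} P.~H.~Kropholler and M.~A.~Roller, \emph{Splittings of Poincar\'e duality groups III}, J. London Math. Soc. (2) \textbf{39} (1989), 271--284.

\bibitem{PT} J.~Peterson and A.~Thom, \emph{Group cocycles and the ring of affiliated operators}, Invent. Math. \textbf{185} (2011), 561--592.

\bibitem{RZ} L.~Ribes and P.~Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\bibitem{Scott} G.~P.~Scott, \emph{Finitely generated 3-manifold groups are finitely presented}, J. London Math. Soc. (2) \textbf{6} (1973), 437--440.

\bibitem{Serre} J.-P.~Serre, \emph{Galois cohomology}, Springer, 1997.

\bibitem{SW} P.~Symonds and T.~Weigel, \emph{Cohomology of $p$-adic analytic groups}, in: New horizons in pro-$p$ groups, Progr. Math. \textbf{184}, Birkh\"auser, 2000, 349--410.

\bibitem{WZ} T.~Weigel and P.~Zalesskii, \emph{Profinite groups of finite cohomological dimension}, C. R. Math. Acad. Sci. Paris \textbf{338} (2004), 353--358.
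\end{thebibliography}

\end{document}
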